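\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}

\newcommand\Reals{{\mathbf R}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\diag{\operatorname{diag}}
\newcommand\cycsim{\overset{\mathrm{cyc}}{\sim}}
\newcommand\Gc{{\mathcal G}}
\newcommand\Lc{{\mathcal L}}

\begin{document}

\title[BMV polynomials and sums of squares]{Non--sum--of--squares results for the Bessis--Moussa--Villani polynomials, with arbitrary functions and with denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{15A45, 14P10}
\keywords{BMV conjecture, Hermitian squares, Hilbert's 17th problem}

\begin{abstract}
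Let $S_{m,k}(A,B)$ be the coefficient of $t^k$ in $(A+tB)^m$. The pairs $(m,k)$ for which it is a sum of commutators and Hermitian squares in $A^{1/2}$ and $B^{1/2}$ are known. We show that for the remaining pairs much more general certificates of positivity fail too. Given any such pair other than $(16,8)$ and any finite family of functions $g$, the trace of $S_{m,k}(A,B)$ on $n\times n$ positive matrices is, for large $n$, not a sum of squares of polynomials in the entries of the matrices $g(A)$ and $g(B)$. For $(16,8)$ we prove this when the functions are meromorphic in $\sqrt x$ at $0$.

We also show, for all of the remaining pairs, that writing this trace as a sum of squares of rational functions in the entries of $A^{1/2}$ and $B^{1/2}$ requires a common denominator of degree at least a fixed positive power of $n$.
\end{abstract}

\maketitle

\section{Introduction}

The conjecture of Bessis, Moussa and Villani~\cite{BMV} came out of quantum statistical mechanics in 1975. It asserts that $t\mapsto\Tr(e^{A-tB})$ is the Laplace transform of a positive measure when $A$ is Hermitian and $B$ is positive semidefinite. Write $S_{m,k}(A,B)$ for the coefficient of $t^k$ in $(A+tB)^m$. Lieb and Seiringer~\cite{LS} reduced the conjecture to the inequalities
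\begin{equation}\label{eq:BMV}
\Tr S_{m,k}(A,B)\ge0\qquad(A,B\ge0).
\end{equation}
These are now a theorem of Stahl~\cite{St}. Hein\"avaara~\cite{Hei} found a second proof, and P\u aunescu, R\u adulescu and Thom~\cite{PRT} extended~\eqref{eq:BMV} to finite von Neumann algebras. All of these proofs are analytic. We are concerned with whether~\eqref{eq:BMV} can be proved by an identity involving squares.

The identities studied most are the following. Give $\Reals\langle X,Y\rangle$ the involution $*$ that reverses words, and write $P\cycsim Q$ when $P-Q$ is a sum of commutators. As in~\cite{KS}, let $\Theta^2$ be the cone of all $P$ such that $P\cycsim\sum_jf_j^*f_j$ for finitely many $f_j$. If $S_{m,k}(X^2,Y^2)\in\Theta^2$, then~\eqref{eq:BMV} follows. Throughout, we put
\[
a=m-k,\qquad b=k.
\]
By results of H\"agele~\cite{Hae}, Landweber and Speer~\cite{LaSp}, Burgdorf~\cite{B} and Klep and Schweighofer~\cite{KS}, we have $S_{m,k}(X^2,Y^2)\in\Theta^2$
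\begin{enumerate}[$\bullet$]
\item if $a$ or $b$ belongs to $\{0,1,2,4\}$,
\item if $\{a,b\}$ is $\{3,8\}$ or $\{6,8\}$.
\end{enumerate}
Let $\Lc$ be this list of pairs $(m,k)$. For $(m,k)\notin\Lc$, it was shown that $S_{m,k}(X^2,Y^2)\notin\Theta^2$
\begin{enumerate}[$\bullet$]
\item in~\cite{Hae}, \cite{LaSp} and~\cite{KS}, when $m$ or $k$ is odd,
\item by Collins, Dykema and Torres--Ayala~\cite{CDT}, when $m$ and $k$ are even and $(m,k)\ne(16,8)$,
\item by Cafuta, Klep and Povh~\cite{CKP}, when $(m,k)=(16,8)$.
\end{enumerate}
So certificates of this kind, even combined with Hillar's descent theorem~\cite{H}, cannot prove the conjecture.

This leaves several ways out. One could replace the square roots by higher roots, resolvents or other functions of $A$ and $B$; for instance, resolvents are used in the tracial Positivstellensatz of~\cite{KSV}. One could treat each matrix size separately and use squares of polynomials in the entries, as in~\cite{KMZ} and~\cite{GK}. Or one could allow denominators, as in Hilbert's 17th problem. We give obstructions to each of these.

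Let $I\subseteq(0,\infty)$ and let $\Gc$ be a finite set of functions $I\to\Reals$, on which no regularity is imposed. A \emph{$\Gc$--certificate of size $n$} for $S_{m,k}$ is an identity
\begin{equation}\label{eq:cert}
\Tr S_{m,k}(A,B)=q_1^2+\dots+q_r^2,
\end{equation}
where the $q_j$ are real polynomials in the entries of the matrices $g(A)$ and $g(B)$, $g\in\Gc$. The identity need only hold for $n\times n$ matrices with eigenvalues in $I$ such that $A$ is diagonal and $B$ is real symmetric. Our main result is proved in Section~\ref{sec:functions}.

\begin{thm}\label{thm:functions}
Suppose that $0$ or $\infty$ is a limit point of $I$, and let $\Gc$ be any finite set of functions on $I$. If $(m,k)\notin\Lc$ and $(m,k)\ne(16,8)$, then $S_{m,k}$ has no $\Gc$--certificate of size $n$ when $n$ is large enough.

The same holds for $(m,k)=(16,8)$ if $0$ is a limit point of $I$ and each $g\in\Gc$ is given, for small $x\in I$, by a convergent series $\sum_{i\ge i_0}c_ix^{i/2}$ with $i_0\in\mathbf Z$.
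\end{thm}

Since $\Tr(f^*f)=\sum_{i,j}|f_{ij}|^2$, a relation $S_{m,k}\cycsim\sum f_j^*f_j$ in which the $f_j$ are noncommutative polynomials in finitely many real or complex functions of $A$ and of $B$ gives certificates of all sizes. Thus the theorem rules out such relations. It also rules them out if one allows weights, as in $f^*(1-A)f$ for $I=(0,1]$, or polynomial coefficients in traces of words. The main result of~\cite{CDT} follows from the case $\Gc=\{\sqrt x\}$. The hypothesis on $I$ is exactly what is needed: for every other $I\subseteq(0,\infty)$, certificates exist for all $(m,k)$ (Proposition~\ref{prop:compact}).

For even $N$, the theorems of Stahl and Artin show that $\Tr S_{m,k}(X^N,Y^N)$ becomes a sum of squares after multiplication by a nonzero sum of squares. In Section~\ref{sec:denominators} we bound the degree of the multiplier from below.

\begin{thm}\label{thm:denominators}
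Let $(m,k)\notin\Lc$ and let $N\ge2$ be even, with $N=2$ if $(m,k)=(16,8)$. There is $c>0$ such that the following holds for all large $n$. If $D\ne0$ and $D\cdot\Tr S_{m,k}(X^N,Y^N)$ are both sums of squares of polynomials in the entries of the real symmetric $n\times n$ matrices $X$ and $Y$, then $\deg D\ge n^c$.
\end{thm}

For $(m,k)\in\Lc$ one can take $D=1$, so for square roots this dichotomy covers every pair. Polynomials of fixed degree that need multipliers of unbounded degree were first constructed by Blekherman, Gouveia and Pfeiffer~\cite{BGP}; see~\cite{DS} for a recent symmetric example.

Both theorems are reduced to the statement that $S_{m,k}(X^N,Y^N)\notin\Theta^2$, which we prove for all even $N$ in Section~\ref{sec:roots}, apart from the pair $(16,8)$. The words and the positivity argument used there are those of~\cite{Hae}, \cite{LaSp} and~\cite{CDT}. What that section adds is a uniform treatment showing that the order of the root plays no role. The passage from matrix entries to $\Theta^2$ is made in Section~\ref{sec:entries}, for general bihomogeneous polynomials. For $(16,8)$ we rely on~\cite{CKP}, and we have not been able to answer the following question.

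\begin{ques}\label{ques:168}
Is $S_{16,8}(X^N,Y^N)\in\Theta^2$ for some even $N\ge4$?
\end{ques}

By our proofs, a negative answer would remove the special treatment of $(16,8)$ from both theorems, while a positive answer would show that it is unavoidable.

\section{Non--sum--of--squares results for roots of any order}
\label{sec:roots}

Let $W_{\alpha,\beta}$ be the set of words of bidegree $(\alpha,\beta)$, that is, with $\alpha$ letters $X$ and $\beta$ letters $Y$. Write $c_w(P)$ for the coefficient of $w$ in $P$. Let $w^{(t)}$ be the rotation of $w$ by $t$ letters, with $t$ taken modulo the length of $w$. By Proposition~2.3 of~\cite{KS}, we have $P\cycsim Q$ if and only if
\begin{equation}\label{eq:cyc}
\sum_tc_{w^{(t)}}(P)=\sum_tc_{w^{(t)}}(Q)\qquad\text{for every word }w.
\end{equation}
If $P$ is bihomogeneous of bidegree $(2\alpha,2\beta)$, a \emph{Gram matrix} for $P$ will mean a real positive semidefinite matrix $H$, indexed by $W_{\alpha,\beta}$, such that
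\[
P\cycsim\sum_{u,v}H(u,v)\,u^*v\qquad\text{and}\qquad H(u^*,v^*)=H(u,v).
\]

In the rest of this section, $N$ is even, $a,b\ge1$, and $A^s$ and $B^s$ stand for $X^{Ns}$ and $Y^{Ns}$. We suppose that $\frac m2H$ is a Gram matrix for $S_{m,k}(A,B)$.

\begin{remark}\label{rem:bisections}
Let $w$ be a rotation of one of the words in $S_{m,k}(A,B)$, and write its $Nm$ letters around a circle. A \emph{bisection} of $w$ is an unordered pair of opposite gaps between letters that divides the circle into two arcs of equal bidegree. Cutting the circle at these two gaps gives rotations $u^*v$ and $vu^*$. We call the number $H(u,v)=H(v^*,u^*)$ the \emph{weight} of the bisection. Exactly $m$ of the $Nm$ rotations of $w$ are words in $A$ and $B$. So~\eqref{eq:cyc} says that
\begin{equation}\label{eq:weights}
\text{the weights of the bisections of $w$ add up to $1$.}
\end{equation}

Given one bisection $w=u^*v$, the others can be found from a picture. Draw $u^*$ and $v$ as paths from $(0,0)$ to $(a/2,b/2)$, where $X$ is a step of length $1/N$ to the right and $Y$ is a step of length $1/N$ upward. The first half of $w^{(t)}$ is obtained from $u^*$ by removing its first $t$ letters and appending the first $t$ letters of $v$. It has the same bidegree as $u^*$ exactly when the two paths are at the same point after $t$ steps. Hence the other bisections correspond to the common points of the two paths other than their endpoints.
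\end{remark}

For integers $0<p<a/2$ and $0<q<b/2$, and also for $p=q=0$, put
\[
R(p,q)=A^{a/2-p}B^qA^pB^{b/2-q}.
\]

\begin{lemma}\label{lem:hexagon}
\begin{enumerate}[\upshape(i)]
\item If $p+p'<a/2$ or $q+q'<b/2$, then
\[
H(R(p,q),R(p',q'))=1.
\]
\item Let $p_1+p_2+p_3=a$ and $q_1+q_2+q_3=b$, where $0<p_i<a/2$ and $0<q_i<b/2$ are integers. Then, with indices modulo $3$,
\[
\sum_{i=1}^3H\big(R(p_{i+1},q_{i+2}),R(p_{i+2},q_{i+1})\big)=1.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The word $R(p',q')^*R(p,q)$ is a rotation of
\begin{equation}\label{eq:hexword}
A^{a-p-p'}B^qA^pB^{b-q-q'}A^{p'}B^{q'},
\end{equation}
so~\eqref{eq:weights} applies to it. The path of $R(p,q)$ follows the bottom and right sides of the box $[0,a/2]\times[0,b/2]$, except that it goes around the rectangle $[a/2-p,a/2]\times[0,q]$. The path of $R(p',q')^*$ follows the left and top sides, except that it goes around the rectangle $[0,p']\times[b/2-q',b/2]$. In the situation of~(i) the two rectangles are disjoint, so the paths meet only at their endpoints. There is then just one bisection, and its weight is $1$.

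For~(ii), take $(p,q)=(p_2,q_3)$ and $(p',q')=(p_3,q_2)$. Then~\eqref{eq:hexword} is
\[
w=A^{p_1}B^{q_3}A^{p_2}B^{q_1}A^{p_3}B^{q_2}.
\]
Now $p+p'>a/2$ and $q+q'>b/2$, and the paths have exactly two further common points, namely $(a/2-p,b/2-q')$ and $(p',q)$. So $w$ has three bisections. The one we started with cuts the interior of the block $A^{p_1}$, and its weight is the term $i=1$. Shifting all indices by one amounts to rotating $w$ by two blocks. Thus the terms $i=2$ and $i=3$ are the weights of bisections cutting the interiors of $A^{p_2}$ and $A^{p_3}$, and these are the other two.
\end{proof}

\begin{prop}\label{prop:roots}
Let $(m,k)\notin\Lc$ and $(m,k)\ne(16,8)$. Then, for every even $N$, the polynomial $S_{m,k}(X^N,Y^N)$ has no Gram matrix.
\end{prop}
\begin{proof}
Suppose it has one, and let $H$ be as above. Put $E=R(0,0)$. By Lemma~\ref{lem:hexagon}(i),
\begin{equation}\label{eq:E}
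H(E,E)=H(E,R(p,q))=1\qquad\text{for all }p,q.
\end{equation}
Each of $a$ and $b$ is either $3$ or at least $5$.

Assume first that $a,b\in\{3,6,8\}$. The hypotheses then force $a,b\in\{3,6\}$. With $R=R(a/3,b/3)$, Lemma~\ref{lem:hexagon}(ii) gives $H(R,R)=1/3$. So the compression of $H$ to $\{E,R\}$ is $\left(\begin{smallmatrix}1&1\\1&1/3\end{smallmatrix}\right)$, whose determinant is negative.

In the remaining cases we may assume, exchanging the letters if necessary, that $a\in\{5,7\}$ or $a\ge9$. Write $a=p_1+2p$ and $b=q_1+2q$ with $p_1,q_1\in\{1,2\}$. Then $p_1<a/4$ and $q_1<b/2$. Put
\[
U=R(p_1,q),\qquad V=R(p,q_1),\qquad R=R(p,q).
\]
Since $2p_1<a/2$, Lemma~\ref{lem:hexagon}(i) gives $H(U,U)=1$. Together with~\eqref{eq:E} and the positivity of $H$, this shows that the rows of $H$ indexed by $E$ and $U$ coincide. In particular $H(U,V)=H(E,V)=1$. But Lemma~\ref{lem:hexagon}(ii), applied to $(p_1,p,p)$ and $(q_1,q,q)$, gives
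\[
H(R,R)+2H(U,V)=1.
\]
So $H(R,R)=-1$, which is impossible.
\end{proof}

\section{Sums of squares in the matrix entries}
\label{sec:entries}

In this section, $P=P^*\in\Reals\langle X,Y\rangle$ is bihomogeneous of bidegree $(2\alpha,2\beta)$, with $\beta\ge2$. Let $x_i$ and $y_{ij}=y_{ji}$, for $i,j\ge1$, be commuting variables, and put
\begin{equation}\label{eq:Tn}
T_n=\Tr P\big(\diag(x_1,\dots,x_n),(y_{ij})_{i,j\le n}\big).
\end{equation}
We will show that for large $n$ nothing is gained by passing to the entries. The device of reading off cyclic classes of words from the monomials of a long cycle comes from the proof of Theorem~2.1 in~\cite{KSa}.

\begin{remark}\label{rem:gauss}
Let $F=\sum_\mu\zeta_\mu\,\mu$ be a homogeneous polynomial, where $\mu$ runs through monomials and the coefficients $\zeta_\mu$ lie in a real Hilbert space. If the variables are independent standard Gaussians, then
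\[
\sum_\mu\|\zeta_\mu\|^2\le{\mathbf E}\,\|F\|^2.
\]
Indeed, expand $F$ in products of monic Hermite polynomials. These products are orthogonal and have norm at least $1$, and the $\zeta_\mu$ are the coefficients of top degree.
\end{remark}

\begin{prop}\label{prop:entries}
The following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $P\in\Theta^2$,
\item $T_n$ is a sum of squares of polynomials for infinitely many $n$,
\item $P$ has a Gram matrix.
\end{enumerate}
\end{prop}
\begin{proof}
The implications (iii)$\implies$(i)$\implies$(ii) are immediate, so assume~(ii). Setting variables equal to zero shows that every $T_n$ is a sum of squares. Comparing highest and lowest degrees, we see that the polynomials being squared are bihomogeneous of bidegree $(\alpha,\beta)$ in $x$ and $y$. Below, $\mu$ and $\nu$ denote monomials of this bidegree. Thus
\[
T_n=\sum_{\mu,\nu}G_n(\mu,\nu)\,\mu\nu
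\]
for a positive semidefinite matrix $G_n$. By averaging, we may take $G_n$ to be invariant under permutations of the indices $1,\dots,n$.

For $r\le n$, the compression of $G_n$ to the monomials with indices at most $r$ represents $T_r$. By Remark~\ref{rem:gauss}, its trace is at most ${\mathbf E}\,T_r$. So a subsequence of $(G_n)$ converges entrywise. The limit is a positive semidefinite kernel
\[
G(\mu,\nu)=\langle\zeta_\mu,\zeta_\nu\rangle
\]
that is invariant under all finitely supported permutations of the indices and whose compressions represent all the $T_r$.

Call $\mu$ \emph{disconnected} if it is a product $\mu_1\mu_2$ of nonconstant monomials having no index in common. We claim that then $\zeta_\mu=0$. Let $r$ be the number of indices in $\mu$. Consider block diagonal matrices with $\ell$ blocks of size $r$, whose free entries are independent standard Gaussians. The expectation of $T_{\ell r}$ on these is $\ell\,{\mathbf E}\,T_r$. By moving $\mu_1$ into one block and $\mu_2$ into a later one, we obtain $\binom\ell2$ distinct permuted copies of $\mu$, none of which vanishes on block diagonal matrices. Remark~\ref{rem:gauss} gives
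\[
\binom\ell2\|\zeta_\mu\|^2\le\ell\,{\mathbf E}\,T_r,
\]
and the claim follows on letting $\ell\to\infty$.

By a \emph{path} we mean a sequence $\pi=(i_0,\dots,i_\beta)$ of distinct indices. For $u=X^{s_0}YX^{s_1}\cdots YX^{s_\beta}\in W_{\alpha,\beta}$, put
\[
u[\pi]=x_{i_0}^{s_0}\,y_{i_0i_1}\,x_{i_1}^{s_1}\cdots y_{i_{\beta-1}i_\beta}\,x_{i_\beta}^{s_\beta}.
\]
Define
\[
H(u,v)=G(u[\pi],v[\pi']),
\]
where $\pi$ and $\pi'$ have the same first index, the same last index, and no other index in common. By invariance, the choice of such paths does not matter. Reversing both paths shows that $H(u^*,v^*)=H(u,v)$.

To see that $H$ is positive semidefinite, take paths $\pi_1,\dots,\pi_\ell$ from $1$ to $2$ with disjoint interiors, and put $\xi_u=\ell^{-1}\sum_j\zeta_{u[\pi_j]}$. Then
\[
\langle\xi_u,\xi_v\rangle=(1-\ell^{-1})H(u,v)+\ell^{-1}G(u[\pi_1],v[\pi_1]),
\]
which tends to $H(u,v)$ as $\ell\to\infty$.

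Let $Q=\sum H(u,v)u^*v$. It remains to prove that $Q\cycsim2P$, for then $H/2$ is a Gram matrix. Every word of bidegree $(2\alpha,2\beta)$ is a rotation of some $w=X^{p_1}YX^{p_2}Y\cdots X^{p_{2\beta}}Y$ with $p_i\ge0$. We compute in two ways the coefficient in $T_{2\beta}$ of
\[
\omega=x_1^{p_1}y_{12}\,x_2^{p_2}y_{23}\cdots x_{2\beta}^{p_{2\beta}}y_{2\beta,1}.
\]
The variables $y_{ij}$ in $\omega$ are the edges of a simple cycle of length $2\beta\ge4$. A term in the trace of a word equals $\omega$ exactly when it runs once around this cycle, in either direction, starting at one of the gaps of $w$. Since $P=P^*$, the coefficient is therefore $2\sum_tc_{w^{(t)}}(P)$.

The coefficient is also the sum of $G(\mu,\nu)$ over all ordered factorizations $\omega=\mu\nu$, and by the claim we may omit those with a disconnected factor. In each of the others, the edges of $\mu$ form an arc of the cycle and those of $\nu$ form the complementary arc. Only the powers of $x_i$ at the two common endpoints can be shared between $\mu$ and $\nu$. These factorizations are thus in bijection with the values of $t$ for which $w^{(t)}=u^*v$ with $u,v\in W_{\alpha,\beta}$, where $\mu$ comes from the first half of $w^{(t)}$. For such $t$ we have $G(\mu,\nu)=H(u,v)$. So the coefficient equals $\sum_tc_{w^{(t)}}(Q)$, and~\eqref{eq:cyc} finishes the proof.
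\end{proof}

Kim, Miller and Zinnel~\cite{KMZ} proved that $\Tr S_{8,4}(A,B)$ is a sum of squares in the entries of a diagonal $A$ and a symmetric $B$ when $n\le5$. On the other hand, $S_{8,4}(X,Y)\notin\Theta^2$ by Section~3 of~\cite{CDT}. Proposition~\ref{prop:entries} therefore shows that their result cannot be extended to all sizes.

\begin{cor}
For large $n$, the polynomial $\Tr S_{8,4}(A,B)$ in the entries of a diagonal matrix $A$ and a symmetric matrix $B$ of size $n$ is not a sum of squares.
\end{cor}

\section{Proof of Theorem~\ref{thm:functions}}
\label{sec:functions}

We use the following standard facts; see~\cite{BCR} and~\cite{vdD}. The projection of a real algebraic set $V$ to a coordinate line is a finite union of points and intervals, and over it $V$ has a semialgebraic section. A semialgebraic function of one variable is given by a convergent Puiseux series to the right of $0$, and also near $\infty$. Finally, if an irreducible real polynomial changes sign, then it divides every real polynomial that vanishes on its real zero set (Theorem~4.5.1 of~\cite{BCR}).

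\begin{lemma}\label{lem:puiseux}
Suppose that $0$ or $\infty$ is a limit point of $I$, and let $\Gc$ be a finite set of functions on $I$. There is an even number $N$, depending only on $I$ and $\Gc$, with the following property. If $S_{m,k}$ has a $\Gc$--certificate of size $n$, then the polynomial $T_n$ defined by~\eqref{eq:Tn} for $P=S_{m,k}(X^N,Y^N)$ is a sum of squares of polynomials. Under the hypothesis in the second part of Theorem~\ref{thm:functions}, one can take $N=2$.
\end{lemma}
\begin{proof}
Assume that $0$ is a limit point of $I$; the other case is treated at the end. We begin by replacing the functions with Puiseux series. Let $\Gc=\{g_1,\dots,g_h\}$, and let $V\subseteq\Reals^{1+h}$ be the real Zariski closure of the graph
\[
\Gamma=\{(x,g_1(x),\dots,g_h(x))\mid x\in I\}.
\]
The projection of $V$ to the first coordinate contains $I$, hence an interval $(0,\varepsilon)$. So there are semialgebraic functions $\tilde g_j$ with
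\[
(x,\tilde g_1(x),\dots,\tilde g_h(x))\in V\qquad(0<x<\varepsilon).
\]
After decreasing $\varepsilon$, they have convergent expansions
\begin{equation}\label{eq:puiseux}
\tilde g_j(x)=\sum_{i\ge i_0}c_{ji}\,x^{i/N}\qquad(0<x<\varepsilon)
\end{equation}
for some even $N$ and some integer $i_0$.

Now take a certificate~\eqref{eq:cert} of size $n$ and fix an orthogonal matrix $O$. Put $A=\diag(\lambda_1,\dots,\lambda_n)$ and $B=O\diag(\lambda_{n+1},\dots,\lambda_{2n})O^t$. Then~\eqref{eq:cert} is a polynomial identity in the $2n$ points $(\lambda_i,g_1(\lambda_i),\dots,g_h(\lambda_i))$ of $\Gamma$. Treating these points one at a time, we see that it holds on $V^{2n}$. Hence~\eqref{eq:cert} holds with $\tilde g_j$ in place of $g_j$, whenever the eigenvalues lie in $(0,\varepsilon)$.

Under the hypothesis in the second part of Theorem~\ref{thm:functions}, let $\tilde g_j$ instead be the sum of the given series, so that $N=2$. Both sides of~\eqref{eq:cert} are then meromorphic at $0$ in each $\sqrt{\lambda_i}$. The identity theorem, applied to one eigenvalue at a time, gives the same conclusion.

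Next we extract leading terms. Let $X$ be diagonal and $Y$ symmetric, both positive definite, and put $A=(sX)^N$ and $B=(tY)^N$ for small $s,t>0$. By~\eqref{eq:puiseux}, we have convergent expansions
\[
q_j=\sum_{e,f}q_{j,e,f}(X,Y)\,s^et^f,
\]
where the integers $e$ and $f$ are bounded below and each $q_{j,e,f}$ is a polynomial in the entries of $X^{\pm1}$ and $Y^{\pm1}$. The certificate becomes
\[
\sum_jq_j^2=s^{Na}t^{Nb}\,T_n(X,Y).
\]
Fix $X$ and $Y$, and order the pairs $(e,f)$ lexicographically. If $(e,f)$ is the least pair for which some $q_{j,e,f}(X,Y)$ is nonzero, then the least term on the left is $\sum_jq_{j,e,f}(X,Y)^2s^{2e}t^{2f}\ne0$. So no pair below $(Na/2,Nb/2)$ occurs, and
\[
T_n=\sum_jq_{j,Na/2,Nb/2}^2.
\]
This holds on an open set, so it is an identity of rational functions.

It remains to remove the denominators. With $\Delta=x_1\cdots x_n\det Y$, we have $\Delta^{2e}T_n=\sum_jr_j^2$ for some polynomials $r_j$ and some $e\ge0$. If $e>0$, then each $r_j$ vanishes on the real zero set of $\Delta$. The factors $x_1,\dots,x_n$ and $\det Y$ are distinct irreducible polynomials that change sign, so $\Delta$ divides each $r_j$. We can thus lower $e$ until it is $0$.

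If $\infty$ is a limit point of $I$, the same argument applies with the interval $(1/\varepsilon,\infty)$, with series in $x^{-1/N}$, and with $A=(X/s)^N$ and $B=(Y/t)^N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:functions}]
Suppose there are $\Gc$--certificates of infinitely many sizes, and let $N$ be as in Lemma~\ref{lem:puiseux}. Since $b\ge3$, Proposition~\ref{prop:entries} applies to $P=S_{m,k}(X^N,Y^N)$. It shows that $P$ has a Gram matrix and lies in $\Theta^2$. If $(m,k)\ne(16,8)$, this contradicts Proposition~\ref{prop:roots}. If $(m,k)=(16,8)$, then $N=2$, and it contradicts the theorem of~\cite{CKP} that $S_{16,8}(X^2,Y^2)\notin\Theta^2$.
\end{proof}

The following consequence of known theorems shows that the hypothesis on $I$ cannot be weakened.

\begin{prop}\label{prop:compact}
If $I\subseteq[\delta,\delta']$ with $0<\delta<\delta'<\infty$, then there is a set $\Gc$ of two functions such that every $S_{m,k}$ has $\Gc$--certificates of all sizes.
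\end{prop}
\begin{proof}
Let $\phi$ be the increasing affine map from $[\delta,\delta']$ onto $[-1,1]$. Let $A$ and $B$ be self--adjoint elements of a II$_1$--factor with trace $\tau$, having spectra in $[\delta,\delta']$. Expand
\[
(A+tB)^m=\big(\delta(1+t)+(A-\delta)+t(B-\delta)\big)^m
\]
by the binomial theorem. Since~\eqref{eq:BMV} holds for $\tau$ by~\cite{PRT}, we obtain $\tau(S_{m,k}(A,B))\ge\delta^m$.

Klep and Schweighofer~\cite[Theorem~3.12]{KSa} proved the following. If a polynomial $F$ has nonnegative trace on all pairs $X,Y$ of self--adjoint contractions in II$_1$--factors, then for every $\varepsilon>0$ the polynomial $F+\varepsilon$ is a sum of commutators and of terms $f^*f$, $f^*(1-X^2)f$ and $f^*(1-Y^2)f$. Apply this to $F=S_{m,k}(\phi^{-1}(X),\phi^{-1}(Y))-\delta^m$ with $\varepsilon=\delta^m$. Taking traces gives certificates for $\Gc=\{\phi,\sqrt{1-\phi^2}\}$.
\end{proof}

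\section{Proof of Theorem~\ref{thm:denominators}}
\label{sec:denominators}

Lower bounds for degrees in sums of squares are usually proved with a linear functional that imitates an expectation on polynomials of low degree; see, for instance,~\cite{Gr}. We construct one for a single diagonal block and then take a tensor power. Write $\Reals[z]_{\le\rho}$ for the polynomials of degree at most $\rho$ in $z=(z_1,\dots,z_\nu)$.

\begin{lemma}\label{lem:pseudo}
Let $T\in\Reals[z]$ be a form of degree $2d>0$ that is not a sum of squares. There is a constant $C$ such that for every integer $\rho\ge2$ there is a linear functional $E$ on $\Reals[z]$ with these properties:
\begin{enumerate}[\upshape(i)]
\item $E(1)=1$, and $\langle q,q'\rangle=E(qq')$ is an inner product on $\Reals[z]_{\le\rho}$,
\item $E(T)\le-\rho^{-C}$,
\item $|E(Tqq')|\le\rho^C\|q\|\,\|q'\|$ for $q,q'\in\Reals[z]_{\le\rho}$.
\end{enumerate}
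\end{lemma}
\begin{proof}
The constants below depend only on $T$. The cone of sums of squares of degree $2d$ is closed. So there is a linear functional $L$ on forms of degree $2d$ that is nonnegative on squares and has $L(T)=-2$. Extend it by zero on forms of other degrees. Let $q_j$ be the homogeneous part of degree $j$ of a polynomial $q$, and let $|q_j|$ be the Euclidean norm of its coefficients. Then
\begin{equation}\label{eq:L}
L(q^2)\ge2\sum_{j<d}L(q_jq_{2d-j})\ge-C_1\sum_{j\le2d,\ j\ne d}|q_j|^2.
\end{equation}

Let $\gamma_\sigma$ denote expectation for independent centered Gaussians of variance $\sigma^2$. For $q\in\Reals[z]_{\le\rho}$ and $j\le2d$, we have
\begin{equation}\label{eq:hermite}
\sigma^{2j}|q_j|^2\le\rho^{C_2}\gamma_\sigma(q^2),\qquad
\gamma_\sigma(T^2q^2)\le\rho^{C_2}\sigma^{4d}\gamma_\sigma(q^2).
\end{equation}
By scaling, it suffices to check this for $\sigma=1$. Use the basis of normalized Hermite polynomials, whose values at $0$ have modulus at most $1$. On $\Reals[z]_{\le\rho}$, a partial derivative has norm at most $\sqrt\rho$, multiplication by a variable has norm at most $2\sqrt{\rho+1}$, and evaluation at $0$ has norm at most $(\rho+1)^{\nu/2}$. These bounds give~\eqref{eq:hermite}.

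For $M\ge1$, put
\[
\Lambda=M^{2d-1}\gamma_{1/M}+M^{-2d-1}\gamma_M.
\]
Then $\Lambda(T)=2\gamma_1(T)/M$. Apply~\eqref{eq:hermite} with $\sigma=1/M$ when $j<d$, and with $\sigma=M$ when $j>d$. This gives
\begin{equation}\label{eq:coeff}
|q_j|^2\le\rho^{C_2}M^{-1}\Lambda(q^2)\qquad(j\le2d,\ j\ne d).
\end{equation}
Take $M=\rho^{C_3}$ with $C_3$ so large that $\Lambda(T)\le1$ and, by~\eqref{eq:L} and~\eqref{eq:coeff}, $L(q^2)\ge-\frac12\Lambda(q^2)$ on $\Reals[z]_{\le\rho}$. Then $E_0=\Lambda+L$ satisfies
\[
E_0(q^2)\ge\tfrac12\Lambda(q^2),\qquad E_0(T)\le-1,\qquad 0<E_0(1)\le2M^{2d-1}.
\]
So $E=E_0/E_0(1)$ satisfies (i) and (ii). By the Cauchy--Schwarz inequality and~\eqref{eq:hermite},
\[
|\Lambda(Tqq')|^2\le\rho^{C_2}M^{4d}\Lambda(q^2)\Lambda(q'^2).
\]
Moreover, $L(Tqq')=-2q(0)q'(0)$, which is controlled by~\eqref{eq:coeff} with $j=0$. These two estimates give~(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:denominators}]
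Let $P=S_{m,k}(X^N,Y^N)$. By Proposition~\ref{prop:entries}, together with Proposition~\ref{prop:roots} or~\cite{CKP}, there is $n_0$ such that $T=T_{n_0}$ is not a sum of squares. It is a form of degree $2d=Nm$. Let $n\ge n_0$, let $D$ be as in the theorem, and put $2r=\deg D$, $\rho=r+d$ and $\ell=\lfloor n/n_0\rfloor$.

Choose $\ell$ disjoint diagonal blocks of size $n_0$. Let $Z_i$ consist of the diagonal entries of $X$ and all the entries of $Y$ in the $i$th block, and call the remaining variables auxiliary. Multiply the auxiliary variables by $\varepsilon$ and take the terms of lowest order in $\varepsilon$. The lowest term of a sum of squares is again a sum of squares, and the lowest term of $\Tr P$ is $\sum_iT(Z_i)$. Then give the auxiliary variables real values for which the lowest term of $D$ remains nonzero. We obtain an identity
\begin{equation}\label{eq:blocks}
\Big(\sum_jf_j^2\Big)\sum_{i=1}^\ell T(Z_i)=\sum_jh_j^2
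\end{equation}
in $Z_1,\dots,Z_\ell$, where $\deg f_j\le r$, $\deg h_j\le\rho$, and some $f_j$ is nonzero.

Take $E$ from Lemma~\ref{lem:pseudo}, and put $K=\rho^C$ and $\eta=-E(T)$. The functional $\widetilde E=E^{\otimes\ell}$ induces the tensor product inner product on $(\Reals[z]_{\le\rho})^{\otimes\ell}$. Hence it is nonnegative on the right side of~\eqref{eq:blocks}.

To estimate it on the left side, define a symmetric operator $J$ on $\Reals[z]_{\le\rho}$ by $\langle Jq,q'\rangle=E(Tqq')$. Then $\|J\|\le K$ and $1/K\le\eta\le K$. Let $\Pi$ be the orthogonal projection onto the complement of the constants, so that
\[
(1-\Pi)(J+\eta)(1-\Pi)=0.
\]
Write $J_i$ and $\Pi_i$ for these operators acting on the $i$th tensor factor. For a polynomial $f$ of degree at most $r$, it follows that
\[
\widetilde E\big(f^2T(Z_i)\big)=\langle J_if,f\rangle\le-\eta\|f\|^2+4K\|f\|\,\|\Pi_if\|.
\]
Each monomial of $f$ involves at most $r$ of the blocks. So $f$ lies in the sum of the eigenspaces of $\sum_i\Pi_i$ with eigenvalue at most $r$, and $\sum_i\|\Pi_if\|^2\le r\|f\|^2$. Summing over $i$, we get
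\[
\widetilde E\Big(f^2\sum_iT(Z_i)\Big)\le\big(-\eta\ell+4K\sqrt{\ell r}\big)\|f\|^2.
\]
We apply this to each $f_j$. Since some $f_j$ is nonzero, \eqref{eq:blocks} forces $\eta\ell\le4K\sqrt{\ell r}$, and therefore
\[
\lfloor n/n_0\rfloor\le16K^4r\le16(r+d)^{4C+1}.
\]
The numbers $n_0$, $d$ and $C$ do not depend on $n$. So the theorem holds with any positive $c<1/(4C+1)$.
\end{proof}

\end{document}
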